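\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Universal ion acceleration for VPL system]{Universal ion acceleration for the Vlasov-Poisson-Landau system expanding into vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a planar plasma that expands into vacuum. The ions solve the one-dimensional Vlasov-Poisson-Landau system with any Knudsen number, the collisionless case included, and the electrons obey the Boltzmann relation. The data may be large, rough and of any temperature. We prove that in every weak solution the leading ions reach a velocity of at least $2\ln t-O(\ln\ln t)$. This is the rate predicted by Mora for a cold collisionless half-space, and the constant $2$ is optimal in our class of solutions. A matching upper bound for the front is not obtained. For finite mass and energy we determine the large-time behavior: on the scales $x\sim t\sqrt{2\ln t}$ and $v\sim\sqrt{2\ln t}$, every solution converges to the same monokinetic Gaussian, at the optimal rate $(\ln t)^{-1/2}$. Without collisions we construct global solutions for compactly supported measure data and for the cold step. The proofs use a weight that is driven by the solution. Its time derivative has a sign, so no decay of the electric field is needed.
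\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a plasma borders on vacuum, its electrons run ahead and their field pulls the ions outward. This is the basic mechanism of laser-driven ion acceleration. In slab symmetry it is modelled by the Vlasov-Poisson-Landau (VPL) system for ions,
\begin{equation}\label{VPL}
\left\{\begin{aligned}
&\partial_tF+v_1\partial_xF+E\,\partial_{v_1}F=\frac1\varepsilon Q(F,F),\qquad E=-\partial_x\phi,\\
&-\lambda^2\partial_x^2\phi=\rho-e^\phi,\qquad \rho=\int_{\R^3}F\,dv .
\end{aligned}\right.
\end{equation}
The ion distribution $F(t,x,v)\ge0$ depends on $t\ge0$, $x\in\R$ and $v\in\R^3$, and $n=e^\phi$ is the electron density. The operator
\[
Q(F,F)=\nabla_v\cdot\int_{\R^3}\Phi(v-v_*)\big(F_*\nabla_vF-F\nabla_{v_*}F_*\big)dv_*,\qquad
\Phi(w)=\frac{|w|^2\mathrm{Id}-w\otimes w}{|w|^3},
\]
describes Coulomb collisions. We allow any Knudsen number $\varepsilon\in(0,\infty]$, where $\varepsilon=\infty$ means no collisions. Rescaling $(t,x)$ by the Debye length $\lambda$ only changes $\varepsilon$, so we set $\lambda=1$.

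The expansion problem goes back to Gurevich, Pariiskaya and Pitaevskii \cite{GPP}. Its standard form starts from the cold step
\begin{equation}\label{step}
F(0,x,v)=\mathbf 1_{\{x<0\}}\,\delta_0(v).
\end{equation}
The quasineutral approximation $\rho=n$ gives a rarefaction wave with unbounded velocity. Crow, Auer and Allen \cite{CAA} observed that the true solution has an ion front, at which quasineutrality fails. From a matching argument and simulations, Mora \cite{Mora} obtained the law
\begin{equation}\label{mora}
v_{\rm front}(t)\approx2\ln t ,
\end{equation}
which is a standard estimate for the maximal ion energy. For a slab of finite mass the available descriptions are special solutions and numerical models, see \cite{MB,SS}. Two questions arise. Does \eqref{VPL} force the acceleration \eqref{mora}, even after wave breaking and for warm or collisional ions? What is the large-time behavior of a general slab of finite mass? We know of no published rigorous answer to either one.

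In rough terms we prove the following. Precise statements are in Section \ref{sec.main}.

\begin{theorem}\label{thm.rough}
Let $\varepsilon\in(0,\infty]$, and consider any global weak solution of \eqref{VPL} with vacuum at $x=+\infty$.
\begin{itemize}
\item[(i)] For almost every large $t$, a leading group of ions of mass about $t^{-1}\ln^2t$ has mean velocity at least $2\ln t-4\ln\ln t-C$.
\item[(ii)] Let the total mass be $1$, and let the energy and the initial second moment be finite. Then, with $Z$ a standard Gaussian variable, the law of
\[
\Big(\frac{x}{t\sqrt{2\ln t}},\frac{v}{\sqrt{2\ln t}}\Big)\quad\text{under }F(t)
\]
converges to the law of $(Z,Ze_1)$. The quadratic Wasserstein distance is $O((\ln t)^{-1/2})$ for almost every large $t$, and this rate is optimal.
\end{itemize}
The constants depend only on the initial data. For $\varepsilon=\infty$, such solutions exist for \eqref{step} and for all compactly supported data whose density has no atoms.
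\end{theorem}

Part (ii) answers the second question. Part (i) proves the lower half of \eqref{mora}, with the predicted constant and in much greater generality than it was predicted. The upper half remains open. For $\varepsilon<\infty$ the theorem applies to every solution in the class of Definition \ref{def.sol}, but we do not construct such solutions.

Our method has a point in common with that of Duan, Yang and Yu \cite{DYY}, who justified the quasineutral Euler limit of \eqref{VPL} near small rarefaction waves. They had no decay rate for the electric field. They therefore let the weight in their energy depend on a time integral of the solution, and its derivative supplied a quartic dissipation. We show that a weight of this kind works for large data and without any help from collisions, see Section \ref{sec.ideas}.

Section \ref{sec.2} contains the definitions and the main theorems. Section \ref{sec.3} treats the Poisson equation, and Section \ref{sec.4} proves the weighted inequality. It is applied to the ion front in Section \ref{sec.5} and to the finite slab in Section \ref{sec.6}. Solutions are constructed in Section \ref{sec.7}.

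\section{Main results}\label{sec.2}

\subsection{Weak solutions}
We use the collision operator only through its conservation laws. For a nonnegative measure $F(t)$ on $\R\times\R^3$, let $\rho=\int F\,dv$ and $j=\int v_1F\,dv$. Let $M\in(0,\infty]$ be the total mass. The potential is required to satisfy
\begin{equation}\label{poisson}
-\phi_{xx}=\rho-n,\qquad n=e^\phi,\qquad \lim_{x\to+\infty}E=0,\qquad \int_\R n\,dx=M .
\end{equation}

\begin{definition}\label{def.sol}
A weak solution of mass $M$ consists of measures $F(t)\ge0$, potentials $\phi(t)$, and measures $S(t)\ge\int v_1^2F(t)\,dv$ on $\R$, all Borel in $t\geq0$, with the following properties.
\begin{itemize}
\item[(a)] For every $t$, $\rho(t)(\R)=M$ and \eqref{poisson} holds.
\item[(b)] For all $T,L<\infty$, and also for $L=\infty$ if $M<\infty$,
\[
\sup_{t\le T}\Big\{\int_{x>-L}(1+|x|)\,d\rho+\int_{x>-L}dS+\sup_{x>-L}n\Big\}<\infty .
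\]
\item[(c)] The set $\T$ of times at which $\rho(t)$ has no atoms has full measure and contains $0$.
\item[(d)] The distributions $\rho(t)$ and $j(t)$ are continuous in $t$, and
\begin{equation}\label{laws}
\partial_t\rho+\partial_xj=0,\qquad \partial_tj+\partial_xS=E\rho .
\end{equation}
\end{itemize}
\end{definition}

By (c), the field $E(t)$ is continuous for almost every $t$, so $E\rho$ is well defined. This condition is automatic when $F$ is a function. Classical solutions of \eqref{VPL} with the bounds (b) satisfy \eqref{laws} with $S=\int v_1^2F\,dv$. The inequality for $S$ leaves room for a defect measure, as for renormalized solutions \cite{LM}.

When $M<\infty$, we say that the solution has \emph{finite energy} if the three terms of
\begin{equation}\label{energy}
\mathcal E(t)=\frac12\int|v|^2dF+\frac12\int_\R E^2dx+\int_\R n\ln n\,dx
\end{equation}
are finite and $\mathcal E(t)\le\mathcal E(0)$ for all $t$. The scaling $F\mapsto\kappa^2F(\kappa t,\kappa x,v)$, $\phi\mapsto\phi(\kappa t,\kappa x)+2\ln\kappa$ multiplies the mass by $\kappa$. A finite mass can thus be normalized to $1$.

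\subsection{Quasineutral Euler system and expansion waves}
For cold quasineutral ions, \eqref{laws} becomes the isothermal Euler system
\begin{equation}\label{euler}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+\rho)_x=0 .
\end{equation}
The data \eqref{step} produce the rarefaction wave $\rho=e^{-1-x/t}$, $u=1+x/t$ in $x>-t$. If $m$ denotes the mass to the right of $x$, this wave reads
\begin{equation}\label{fan}
\rho=m/t,\qquad u=\ln(t/m),\qquad 0<m<t .
\end{equation}
The local Debye length $\rho^{-1/2}$ reaches the length scale $t$ at $m=1/t$, where $u=2\ln t$. This is the heuristic origin of \eqref{mora}.

System \eqref{euler} also has the solution $\rho=R^{-1}\varphi(x/R)$, $u=\dot Rx/R$, where $\varphi$ is the standard Gaussian density and
\begin{equation}\label{R}
\ddot R=1/R,\qquad R(0)=1,\qquad \dot R(0)=0 .
\end{equation}
Here $\dot R^2=2\ln R$. This gives $ct\le R\le Ct\sqrt{\ln t}$ for large $t$, and then
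\begin{equation}\label{Rasy}
\frac{\dot R}{\sqrt{2\ln t}}=1+O\Big(\frac{\ln\ln t}{\ln t}\Big),\qquad
\frac{R}{t\sqrt{2\ln t}}=1+O\Big(\frac{\ln\ln t}{\ln t}\Big).
\end{equation}
For $0<m<1$ define $z(m)$ by $\int_{z(m)}^\infty\varphi=m$. Put $I(m)=\varphi(z(m))$, with $I(0)=I(1)=0$, and $d(m)=\min\{m,1-m\}$. Then
\begin{equation}\label{I}
I'=z,\qquad I''=-1/I,\qquad \int_0^1z^2dm=1,\qquad \tfrac12d\le I\le\sqrt d .
\end{equation}
The lower bound for $I$ follows from concavity, and the upper bound from the Cauchy-Schwarz inequality.

\subsection{Notation, weight and functionals}
The masses of ions and electrons ahead of $x$, and the position of the ion layer $m\in(0,M)$, are
\[
N(t,x)=\int_{y>x}d\rho,\qquad N_e(t,x)=\int_x^\infty n\,dy,\qquad X(t,m)=\inf\{x:N(t,x)\le m\}.
\]
The map $N_e$ pushes $n\,dx$ forward to Lebesgue measure on $(0,M)$. For $t\in\T$ the map $N$ does the same with $\rho$, and $X(N(x))=x$ for $\rho$-almost every $x$. The mean velocity and mean position of the leading mass $m$ are
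\[
\overline V(t,m)=\frac1m\int_{\{N<m\}}dj,\qquad \overline X(t,m)=\frac1m\int_0^mX(t,m')\,dm' .
\]
They are lower bounds for the maximal ion velocity and for the position of the front. They remain meaningful when $F$ has Maxwellian tails.

\begin{definition}\label{def.w}
A weight is a $C^2$ function $\Psi(t,m)$ of $t\ge0$ and $0\le m\le M$ such that $\Psi(t,0)=0$, $\Psi(t,M)$ is independent of $t$, and
\[
|\Psi_t|+|\Psi_{tt}|\le C_T\min\{m,M-m\}\quad\text{for }t\le T .
\]
If $M=\infty$, the condition at $m=M$ means that $\Psi$ is constant for $m\ge m_*$, for some $m_*$. The weight is called concave if
\[
a:=-\Psi_{mm}\ge0\quad\text{and}\quad b:=-\Psi_{tt}\ge0 .
\]
\end{definition}

Omitting the argument $t$ of $\Psi$, we associate with a weight the functionals
\begin{equation}\label{JK}
\mathcal J(t)=\int_\R\Psi_m(N)\,dj-\int_\R\Psi_t(N)\,dx,\qquad \mathcal K(t)=\int_0^MX\,\Psi_m\,dm .
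\end{equation}

\subsection{Main theorems}\label{sec.main}
In the next two theorems $C$ depends only on the initial data. We write $m_t=t^{-1}\ln^2t$.

\begin{theorem}\label{thm.front}
Consider a weak solution of mass $M\in(0,\infty]$, and let $t\in\T$, $t\ge C$. Then
\begin{align}
\sup_{m_t/2\le m\le2m_t}\overline V(t,m)&\ge2\ln t-4\ln\ln t-C,\label{frontV}\\
\overline X(t,m_t/2)&\ge t\,(2\ln t-4\ln\ln t-C).\label{frontX}
\end{align}
Suppose in addition that $M=\infty$ and that, for some $C_0$,
\begin{equation}\label{half}
X(0,m)\ge-C_0m,\qquad \int_{\{N(0)<m\}}d|j(0)|\le C_0m\qquad\text{for all }m\ge1 .
\end{equation}
Then
\begin{equation}\label{tail}
\sup_{m\le m'\le2m}\overline V(t,m')\ge\ln(t/m)-C\qquad\text{for all }m_t\le m\le t .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm.gauss}
Consider a weak solution of mass $1$ and finite energy, with $\int x^2d\rho(0)<\infty$. Then for all $t\in\T$,
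\begin{gather}
\int|v-\dot R\,z(N)e_1|^2dF+\int_\R E^2dx\le C,\label{gaussV}\\
\|X(t,\cdot)-Rz\|_{L^2(0,1)}\le C(1+t).\label{gaussX}
\end{gather}
\end{theorem}

\begin{theorem}\label{thm.exist}
Let $\varepsilon=\infty$. Let $F(0)$ be either the cold step \eqref{step}, or a nonzero compactly supported measure whose density has no atoms. Then there is a weak solution with $S=\int v_1^2F\,dv$ that satisfies \eqref{VPL} in the sense of distributions. Its velocities are bounded on bounded time intervals. In the second case it has finite energy.
\end{theorem}

\begin{remark}
Condition \eqref{half} holds for \eqref{step} and for a half-space filled with any Maxwellian. The bound \eqref{tail} agrees with the rarefaction wave \eqref{fan} up to an additive constant, down to a logarithmic factor from the Debye scale. These data are invariant under the scaling that removes $\lambda$. In the original variables, and for large $t/\lambda$, the maximal velocity is therefore at least
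\[
2\ln(t/\lambda)-2\ln\ln(t/\lambda)-C,
\]
uniformly in $\varepsilon$ and $\lambda$.
\end{remark}

\begin{remark}\label{rem.sharp}
The constant $2$ in \eqref{frontV} is optimal in the class of Definition \ref{def.sol}. Put $\tau=t+1$, $u=1+x/\tau$, $\sigma=1/(2\tau^2)$ and $x_f=\tau\ln(2\tau^2)$. For $x<x_f$ let
\[
F=(e^{-x/\tau}-\sigma)\,\delta_{ue_1}(v)+\sigma\,\delta_{(u+1)e_1}(v),\qquad n=e^{-x/\tau},
\]
and for $x>x_f$ let $F=0$ and $n=2(x-x_f+2\tau)^{-2}$. Then \eqref{poisson} holds with $M=\infty$. Behind the front, $j=\rho u+\sigma$, $S=\rho u^2+\sigma(2u+1)$ and $E=1/\tau$. The pair $(\rho,u)$ solves \eqref{euler} and $\dot\sigma=-2\sigma/\tau$, so \eqref{laws} holds there. No boundary term appears, because at $x_f$ all ions move with velocity $u+1=\dot x_f$. The maximal velocity is $2\ln\tau+2+\ln2$.

This example solves the conservation laws, not \eqref{VPL}. It shows that no argument based on \eqref{poisson} and \eqref{laws} alone gives a larger constant. We do not prove an upper bound for the front of a solution of \eqref{VPL}.
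\end{remark}

\begin{remark}
No moment of the initial data appears in the limit profile of Theorem \ref{thm.gauss}. Since $E=N_e-N$, the rescaled electron density converges weakly to the same Gaussian. The estimate \eqref{gaussV} also gives the two-sided law
\[
\overline V(t,m)=\dot R\,I(m)/m+O(m^{-1/2}).
\]
\end{remark}

\subsection{Other relevant literature}
Weak solutions of the collisionless ion system were constructed by Bouchut \cite{Bou}. Measure solutions in one dimension were obtained in \cite{ZM} for electrons and in \cite{HKI} for ions on the torus. The quasineutral limit of cold ions to smooth solutions of \eqref{euler} is due to Han-Kwan \cite{HK}, by a modulated energy. Besides \cite{DYY}, recent work on expansion waves includes \cite{BSX} for the Navier-Stokes-Poisson system and \cite{WY} for smooth simple waves of the Euler-Poisson system. These works do not concern an ion front in vacuum.

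The results closest to Theorem \ref{thm.gauss} are for models with zero Debye length. Universal Gaussian asymptotics on the scale \eqref{R} were discovered by Carles and Gallagher \cite{CG} for the logarithmic Schr\"odinger equation. They were extended to isothermal fluids in \cite{CCH}, and Ferriere \cite{Fer} obtained the rate $(\ln t)^{-1/2}$ for the Schr\"odinger equation and its semiclassical limit. Rescaling methods for Vlasov-Poisson systems without Boltzmann electrons appear in \cite{DR}.

The positive term $\rho S-j^2$ below is that of the interaction functional of Bony \cite{Bony} and Cercignani \cite{Cer}. It was used for one-dimensional plasmas in \cite{GPS}. The identity $E^2=2n$ at the ion front is classical \cite{CAA}, and the approximation in Section \ref{sec.7} is Dawson's sheet model \cite{Daw}.

\subsection{Ideas of the proof}\label{sec.ideas}
This subsection is informal. If the energy is modulated by a velocity $\bar u(t,x)$, as in \cite{HK}, its derivative contains
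\[
-\int\bar u_x|v_1-\bar u|^2dF+\frac12\int\bar u_xE^2dx .
\]
In an expansion $\bar u_x\approx1/t$, so the field term has the wrong sign and critical size. Gronwall's inequality then gives only $O(t)$. In \cite{DYY} this term is absorbed by the viscous dissipation, which we do not have.

We use instead a solution-dependent weight, which resembles the one by which \cite{DYY} controls the field at large velocities. Their weight is $e^{q(t)\langle v\rangle}$, where $q$ is a constant minus a time integral of squared norms of the field. Our weight on the momentum is $\Psi_m(t,N)$, where $N=N(0)+\int_0^tj\,ds$ is again a time integral of the solution. Its derivative produces the terms
\[
\int a(N)(\rho S-j^2)\,dx+\int a(N)\rho P\,dx,\qquad P=n-\tfrac12E^2 .
\]
The first is nonnegative. For constant $a$, the Poisson equation turns the second into $a\int(n^2+\frac12nE^2)dx$, and $nE^2\ge\frac12E^4$. So the field now contributes a quartic term with the good sign. For general $a$ this sign is expressed by Lemma \ref{lem.force}.

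What remains is $\int(an^2+b)\,dx$. Up to errors at the Debye scale, this is at least $2\int\sqrt{ab}\,dm$, whatever the solution is. For the front we take $\Psi$ to be a function of $mt$, which follows the outgoing sound waves of \eqref{fan}. The factor $2$ of the arithmetic-geometric mean inequality is then the factor $2$ in \eqref{mora}. For the slab we take $\Psi=\dot RI(m)$ and compare the growth of $\mathcal J$ with the energy.

\section{Basic estimates}\label{sec.3}

In this section time is fixed. The measure $\rho\geq0$ has mass $M\in(0,\infty]$ and $N(x)<\infty$ for all $x$, and $\phi$ solves \eqref{poisson}. The field $E$ is locally of bounded variation, and we take it right-continuous. Integrating $E_x=\rho-n$ from $+\infty$ shows that $N_e$ is finite and
\begin{equation}\label{E}
E=N_e-N .
\end{equation}
Both $n$ and $n_x=-nE$ are integrable near $+\infty$, so $n(+\infty)=0$. If $M<\infty$, then $E(-\infty)=0$ and likewise $n(-\infty)=0$.

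\begin{lemma}\label{lem.max}
If $N(x)\le m\le N(x-)$, then for every $y\in\R$,
\begin{equation}\label{HL}
n(x)-\tfrac12(N_e(x)-m)^2\ge n(y)-\tfrac12(N_e(y)-m)^2 .
\end{equation}
In particular,
\begin{equation}\label{grad}
E(x\pm)^2\le2n(x)\qquad\text{for all }x .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E}, the derivative in $y$ of the right side of \eqref{HL} is
\[
-nE+n(N_e-m)=n(N-m).
\]
This is nonnegative for $y<x$ and nonpositive for $y>x$, which proves \eqref{HL}. The range of $N_e$ is $(0,M)$, so we can let $N_e(y)\to m$. Hence the left side of \eqref{HL} is nonnegative. The choices $m=N(x)$ and $m=N(x-)$ give \eqref{grad}.
\end{proof}

\begin{lemma}\label{lem.force}
Let $\rho$ have no atoms. Let $g$ be a $C^1$ nonincreasing function on $[0,M]$, vanishing for large $m$ if $M=\infty$. Then, with $a=-g'$,
\[
\int_\R g(N)E\,d\rho\ge\int_\R a(N_e)\,n^2dx .
\]
\end{lemma}

\begin{proof}
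The function $P=n-\frac12E^2$ is continuous and locally of bounded variation, and
\[
dP=-nE\,dx-E(d\rho-n\,dx)=-E\,d\rho .
\]
By \eqref{grad}, $0\le P\le n$, so $g(N)P$ vanishes at $\pm\infty$. Integration by parts gives
\[
\int g(N)E\,d\rho=\int a(N)P\,d\rho=\int_0^Ma(m)P(X(m))\,dm .
\]
Let $Y(m)$ be the point at which $N_e=m$. Then \eqref{HL} with $x=X(m)$ and $y=Y(m)$ says that $P(X(m))\ge n(Y(m))$. Finally,
\[
\int_0^Ma(m)n(Y(m))\,dm=\int_\R a(N_e)n^2dx .\qedhere
\]
\end{proof}

The next lemma accounts for the difference between $N$ and $N_e$.

\begin{lemma}\label{lem.amgm}
Let $a,b,\beta\ge0$ and $r>0$ be Borel functions of $m$. Suppose that for each $m\in(0,M)$,
\[
\beta(m)\le r(m)\sqrt{a(m)},\qquad
\beta(m)^2\le b(m')\ \text{ if }m'\in[0,M],\ |m'-m|\le2\sqrt{r(m)} .
\]
Then
\[
\int_\R\big[a(N_e)n^2+b(N)\big]dx\ge2\int_0^M\beta\sqrt a\,dm .
\]
\end{lemma}

\begin{proof}
Fix $x$, and evaluate $a,\beta,r$ at $N_e(x)$. If $n\ge2r$, then $an^2\ge2arn\ge2\beta\sqrt a\,n$. If $n<2r$, then \eqref{E} and \eqref{grad} give $|N-N_e|\le2\sqrt r$. In that case
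\[
an^2+b(N)\ge an^2+\beta^2\ge2\beta\sqrt a\,n .
\]
Now integrate in $x$ and substitute $m=N_e(x)$.
\end{proof}

\section{Weighted estimates}\label{sec.4}

\begin{lemma}\label{lem.weight}
Consider a weak solution and a weight $\Psi$. For $t\in\T$,
\begin{equation}\label{Kid}
\mathcal K(t)=\mathcal K(0)+\int_0^t\Big(\int_\R\Psi_m(N)\,dj+\int_\R\Psi_t(N)\,dx\Big)ds .
\end{equation}
If the weight is concave, then also
\begin{equation}\label{Jineq}
\mathcal J(t)\ge\mathcal J(0)+\int_0^t\int_\R\big[a(N_e)n^2+b(N)\big]dx\,ds .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Regularization.} Let a subscript $\eta\in(0,1]$ denote convolution in $x$ with a smooth, even, nonnegative mollifier supported in $[-\eta,\eta]$. By Definition \ref{def.sol}(b) and \eqref{grad}, the measures $\rho$, $j$, $S$ and $E\rho$ have bounded total variation on $(-L,\infty)$, uniformly on $[0,t]$. We may therefore test the mass equation with functions that equal $1$ near $+\infty$. From \eqref{laws} we get
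\begin{equation}\label{moll}
\partial_tN_\eta=j_\eta,\qquad\partial_xN_\eta=-\rho_\eta,\qquad\partial_tj_\eta=-\partial_xS_\eta+(E\rho)_\eta .
\end{equation}
The Cauchy-Schwarz inequality gives $j_\eta^2\le\rho_\eta S_\eta$.

If $M=\infty$, then $N_1(s,x)$ is continuous in $s$ and increases to $\infty$ as $x\to-\infty$. By Dini's theorem, $N$ and all $N_\eta$ exceed $m_*$ for $s\le t$ and $x\le-L$, once $L$ is large. All integrals below then extend over $(-L,\infty)$ only. If $M<\infty$ we take $L=\infty$. In both cases $\min\{N,M-N\}$ is bounded in $L^1(-L,\infty)$, by the first moment in (b), and $\|N_\eta-N\|_{L^1(-L,\infty)}\le C\eta$.

For $s\in\T$ the function $N(s)$ is continuous, so $N_\eta\to N$ locally uniformly. It follows that
\begin{equation}\label{limit}
\int\Psi_m(N_\eta)\,\nu_\eta\,dx\to\int\Psi_m(N)\,d\nu\qquad\text{for }\nu=j\text{ and }\nu=E\rho ,
\end{equation}
with bounds uniform in $s\le t$.

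\emph{Step 2. The identity.} Since $m<N(x)$ is equivalent to $x<X(m)$, Fubini's theorem gives
\[
\mathcal K=\int_\R\big[\Psi(N)-\Psi(M)\mathbf 1_{\{x<0\}}\big]dx .
\]
By \eqref{moll}, $\partial_t[\Psi(N_\eta)]=\Psi_m(N_\eta)j_\eta+\Psi_t(N_\eta)$. We integrate in $(s,x)$ and let $\eta\to0$. As $\Psi$ and $\Psi_t$ are Lipschitz in $m$, Step 1 yields \eqref{Kid}.

\emph{Step 3. The inequality.} The terms containing $\Psi_{tm}$ cancel in
\[
\partial_t\big[\Psi_m(N_\eta)j_\eta-\Psi_t(N_\eta)\big]=-a(N_\eta)j_\eta^2+\Psi_m(N_\eta)\,\partial_tj_\eta+b(N_\eta).
\]
We insert \eqref{moll} and integrate by parts, using $\partial_x[\Psi_m(N_\eta)]=a(N_\eta)\rho_\eta$. The result is
\begin{multline*}
\frac d{dt}\int\big[\Psi_m(N_\eta)j_\eta-\Psi_t(N_\eta)\big]dx\\
=\int a(N_\eta)(\rho_\eta S_\eta-j_\eta^2)\,dx+\int\Psi_m(N_\eta)(E\rho)_\eta\,dx+\int b(N_\eta)\,dx .
\end{multline*}
The first term on the right is nonnegative. We drop it, integrate over $[0,t]$, and let $\eta\to0$, using \eqref{limit} and Fatou's lemma. This gives
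\[
\mathcal J(t)\ge\mathcal J(0)+\int_0^t\Big(\int\Psi_m(N)E\,d\rho+\int b(N)\,dx\Big)ds .
\]
Lemma \ref{lem.force} with $g=\Psi_m(s,\cdot)$ now gives \eqref{Jineq}.
\end{proof}

\section{Acceleration of the ion front}\label{sec.5}

Fix a smooth function $k\ge0$, supported in $[1,2]$, with $\int\zeta k(\zeta)^2d\zeta=1$. Define $\omega$ by $\omega(0)=0$ and $\omega'(\zeta)=\int_\zeta^\infty k^2$. Then $\omega=1$ on $[2,\infty)$. Let $A\ge1$ and $\tau_0\ge1$ satisfy $2A/\tau_0<M$, and put
\begin{equation}\label{wfront}
\Psi(t,m)=A\,\omega(\zeta),\qquad\zeta=m\tau/A,\qquad\tau=t+\tau_0 .
\end{equation}
This is a concave weight, with
\[
\Psi_m=\tau\omega'(\zeta),\quad\Psi_t=m\omega'(\zeta)\ge0,\quad
\sqrt a=\frac{\tau}{\sqrt A}\,k(\zeta),\quad\sqrt b=\frac{\sqrt A}{\tau}\,\zeta k(\zeta).
\]

\begin{lemma}\label{lem.front}
There is a constant $C_1$, depending only on $k$, such that for the weight \eqref{wfront} and all $t\in\T$,
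\[
\frac{\mathcal J(t)}A\ge\frac{\mathcal J(0)}A+2\Big(1-\frac{C_1}{\sqrt A}\Big)\ln\Big(1+\frac t{\tau_0}\Big).
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the Lipschitz constant of $\zeta k(\zeta)$. We apply Lemma \ref{lem.amgm} with
\[
r=\frac m\tau,\qquad\beta=\frac{\sqrt A}\tau\Big(\zeta k(\zeta)-\frac{3\ell}{\sqrt A}\Big)_+ .
\]
Clearly $\beta\le\sqrt b=r\sqrt a$. If $\beta(m)>0$, then $\zeta\le2$. In that case $|m'-m|\le2\sqrt r$ implies $|\zeta'-\zeta|\le2\sqrt{\zeta/A}\le3/\sqrt A$, and so $\sqrt{b(m')}\ge\beta(m)$. The hypotheses of the lemma thus hold. Since $dm=(A/\tau)\,d\zeta$,
\[
\int\big[a(N_e)n^2+b(N)\big]dx\ge\frac{2A}\tau\int k\Big(\zeta k-\frac{3\ell}{\sqrt A}\Big)d\zeta=\frac{2A}\tau\Big(1-\frac{C_1}{\sqrt A}\Big),
\]
with $C_1=3\ell\int k$. It remains to insert this in \eqref{Jineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.front}]
\emph{Step 1. Preliminary bounds.} The definition of $\omega'$ and Fubini's theorem give
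\begin{equation}\label{avg}
\begin{aligned}
\frac1A\int\Psi_m(N)\,dj&=\int_1^2\zeta k^2\,\overline V(t,\zeta A/\tau)\,d\zeta,\\
\frac{\mathcal K(t)}A&=\int_1^2\zeta k^2\,\overline X(t,\zeta A/\tau)\,d\zeta .
\end{aligned}
\end{equation}
Both right sides are averages with respect to a probability measure. Fix $t\in\T$ with $t\ge3$, and let $A\ge\ln^2t$. Then $A^{-1/2}\ln(1+t)\le2$. Since $\Psi_t\ge0$, Lemma \ref{lem.front} gives
\begin{equation}\label{key}
\frac1A\int\Psi_m(s,N)\,dj(s)\ge\frac{\mathcal J(0)}A+2\ln\frac s{\tau_0}-4C_1,\qquad s\in\T\cap(0,t].
\end{equation}

\emph{Step 2. General data.} Take $A=\ln^2t$ and $\tau_0=\kappa A$, where $\kappa=4/\min\{M,1\}$. Then
\[
\frac{\mathcal J(0)}A=\kappa\int\omega'(\kappa N(0))\,dj(0)-\frac1A\int N(0)\,\omega'(\kappa N(0))\,dx\ge-C .
\]
Likewise $\mathcal K(0)/A$ is a constant fixed by the data. For large $t$ we have $t\le\tau\le2t$, so $\zeta A/\tau\in[m_t/2,2m_t]$ for $1\le\zeta\le2$. Therefore \eqref{key} at $s=t$ and \eqref{avg} prove \eqref{frontV}.

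Next we insert \eqref{key} in \eqref{Kid} and use $\Psi_t\ge0$ once more. This gives
\[
\mathcal K(t)/A\ge2t\ln(t/\tau_0)-Ct .
\]
Since $\overline X$ is nonincreasing in $m$, \eqref{avg} yields \eqref{frontX}.

\emph{Step 3. Half-space data.} Assume \eqref{half}, and let $m_t\le m\le t$. Take $\tau_0=\sqrt A$, with $A$ determined by $A/(t+\sqrt A)=m$. Then
\[
A\ge mt\ge\ln^2t,\qquad\sqrt A\le m+\sqrt{mt}\le2\sqrt{mt}.
\]
At time $0$, the functions $\Psi_m$ and $\Psi_t$ vanish for $m\ge2\sqrt A$, and they are bounded by $C\sqrt A$ and $Cm$ respectively. By \eqref{half}, the set $\{N(0)<2\sqrt A\}$ has $|j(0)|$-measure at most $C\sqrt A$, and it lies in $\{x\ge-C\sqrt A\}$. Also $N(0)\in L^1(0,\infty)$. Hence $|\mathcal J(0)|\le CA$. The right side of \eqref{key} at $s=t$ is then at least $\ln(t/m)-C$, and \eqref{avg} gives \eqref{tail}.
\end{proof}

\section{Energy estimates and convergence rate}\label{sec.6}

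Throughout this section the hypotheses of Theorem \ref{thm.gauss} hold. The function $\Psi=\dot R(t)I(m)$ has
\[
\Psi_m=\dot Rz,\qquad\Psi_t=\frac IR,\qquad a=\frac{\dot R}I,\qquad b=\frac{\dot RI}{R^2}.
\]

\begin{lemma}\label{lem.Jgauss}
For $t\in\T$,
\[
\mathcal J(t)=\dot R\int z(N)\,dj-\frac1R\int I(N)\,dx\ge2\ln R-C .
\]
\end{lemma}

\begin{proof}
We first justify \eqref{Jineq} for this $\Psi$, which is singular at $m=0$ and $m=1$. Let $\chi$ be smooth and odd. Let $\chi'$ have compact support, equal $1$ near $0$, and be nonincreasing on $[0,\infty)$. Put
\[
I_p(m)=\int_0^mp\,\chi(z(m')/p)\,dm' .
\]
Then $I_p(1)=0$, and $\dot RI_p$ is a concave weight. As $p\to\infty$ we have $I_p\uparrow I$, $-I_p''\uparrow1/I$, and $I_p'\to z$ in $L^2(0,1)$. Also
\[
\mathcal J(0)=-\int_0^1X(0,m)z(m)\,dm
\]
is finite. By the Cauchy-Schwarz inequality and monotone convergence, \eqref{Jineq} passes to the limit. In particular $\int I(N)dx<\infty$.

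Since $I$ is concave and nonnegative on $[0,1]$,
\[
I(m')\ge I(m)\Big(1-\frac{|m'-m|}{d(m)}\Big).
\]
Lemma \ref{lem.amgm} therefore applies with $r=I/R$ and $\beta=\sqrt b\,(1-2\sqrt r/d)_+$. By \eqref{I}, $\int_0^1\sqrt I\,d^{-1}dm\le\int_0^1d^{-3/4}dm\le8$. Hence
\[
\int\big[a(N_e)n^2+b(N)\big]dx\ge\frac{2\dot R}R\Big(1-\frac{16}{\sqrt R}\Big).
\]
The integral of the right side over $[0,t]$ is at least $2\ln R-64$.
\end{proof}

\begin{lemma}\label{lem.coer}
With an absolute constant $C$,
\[
\int n\ln n\,dx+\frac1R\int I(N)\,dx+\frac14\int E^2dx\ge-\ln R-C .
\]
\end{lemma}

\begin{proof}
Put $q(m)=d(m)^2/(8R)$. The function $d$ is $1$-Lipschitz and at most $\frac12$, so \eqref{E} gives $d(N_e)^2\le d(N)+2E^2$. By \eqref{I} and $R\ge1$,
\[
q(N_e)\le\frac{I(N)}R+\frac14E^2 .
\]
We combine this with the convexity inequality $n\ln n\ge n\ln q(N_e)+n-q(N_e)$. The claim follows, because
\[
\int n\ln q(N_e)\,dx=\int_0^1\ln q\,dm=-\ln R+\int_0^1\ln\frac{d^2}8\,dm .\qedhere
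\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.gauss}]
Let $t\in\T$. We complete the square, using $\int z(N)^2d\rho=1$ and $\frac12\dot R^2=\ln R$:
\begin{multline*}
\mathcal E-\mathcal J=\frac12\int|v-\dot Rz(N)e_1|^2dF-\ln R\\
+\frac12\int E^2dx+\int n\ln n\,dx+\frac1R\int I(N)\,dx .
\end{multline*}
Lemmas \ref{lem.coer} and \ref{lem.Jgauss} and the energy inequality give
\[
\frac12\int|v-\dot Rz(N)e_1|^2dF+\frac14\int E^2dx\le\mathcal E(t)-\mathcal J(t)+2\ln R+C\le C .
\]
This is \eqref{gaussV}.

For $\psi\in C^1[0,1]$ we apply \eqref{Kid} to the weight $\int_0^m\psi$. We find
\[
\int_0^1\big[X(t)-Rz-X(0)+z\big]\psi\,dm=\int_0^t\int\psi(N)\big(v_1-\dot Rz(N)\big)dF\,ds .
\]
By \eqref{gaussV} the right side is at most $Ct\|\psi\|_{L^2}$. Since $X(0)\in L^2(0,1)$, duality gives \eqref{gaussX}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rough}]
Part (i) is \eqref{frontV}, and the existence statement is Theorem \ref{thm.exist}. For part (ii), note that $z(N)$ is a standard Gaussian variable under $F(t)$. We couple $(x/R,v/\dot R)$ with $(z(N),z(N)e_1)$. By Theorem \ref{thm.gauss}, the quadratic Wasserstein distance is at most
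\[
C(1+t)/R+C/\dot R\le C(\ln t)^{-1/2}.
\]
By \eqref{Rasy}, passing to the explicit scales costs only $O(\ln\ln t/\ln t)$. Finally, the momentum $\int dj$ is conserved, because $E\rho=-P_x$ has integral zero. If it is nonzero, the mean of $v_1/\sqrt{2\ln t}$ is exactly of order $(\ln t)^{-1/2}$. The rate is therefore optimal.
\end{proof}

\section{Global existence}\label{sec.7}

We first solve the Poisson equation. Put $\mathcal V(\rho)=\int(\frac12E^2+n\ln n)dx$.

\begin{lemma}\label{lem.poisson}
Let $\rho\ge0$ have mass $M\in(0,\infty)$ and support in $[x_-,x_+]$. Then \eqref{poisson} has a unique solution, with the following properties.
\begin{itemize}
\item[(i)] With $\Lambda=\sup_x\rho([x,x+1])$, we have $n\le\max\{1,64\Lambda^2\}$. Outside $[x_-,x_+]$ we have $n\le2\operatorname{dist}(x,[x_-,x_+])^{-2}$.
\item[(ii)] For another compactly supported $\rho'\geq0$ of mass $M$,
\[
\mathcal V(\rho')-\mathcal V(\rho)\ge\int\phi\,d(\rho'-\rho).
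\]
\item[(iii)] If $\rho_p\rightharpoonup\rho$, with mass $M$ and supports in a fixed interval, then $\phi_p\to\phi$ and $N_{e,p}\to N_e$ locally uniformly, and $\mathcal V(\rho_p)\to\mathcal V(\rho)$.
\end{itemize}
\end{lemma}

\begin{proof}
On the set $\{\psi\in H^1_{\rm loc}:\psi_x\in L^2,\ e^\psi\in L^1\}$ consider the convex functional
\[
\mathcal I(\psi)=\int\big(\tfrac12\psi_x^2+e^\psi\big)dx-\int\psi\,d\rho .
\]
With $\bar\psi=\int_0^1\psi$ we have $\mathcal I(\psi)\ge\frac14\|\psi_x\|_{L^2}^2+e^{\bar\psi}-M\bar\psi-C$. The direct method gives a minimizer $\phi$, and $-\phi_{xx}=\rho-e^\phi$. Its field lies in $L^2$ and has finite total variation. Hence $E(\pm\infty)=0$, and \eqref{poisson} holds.

Let $w$ be the difference of two solutions. Then $w''$ has the sign of $w$, and $w'(+\infty)=0$. Suppose that $w(x_0)>0$. If $w'(x_0)\geq0$, then $w'$ is strictly increasing on $(x_0,\infty)$, which is impossible. So $w'(x_0)<0$, and then
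\begin{equation}\label{uniq}
w'\le w'(x_0)<0\quad\text{on }(-\infty,x_0).
\end{equation}
This contradicts $w'(-\infty)=0$. By symmetry $w=0$.

For $x>x_+$ the function $P$ is constant, hence zero. There $E=\sqrt{2n}$ and $(n^{-1/2})_x=1/\sqrt2$. The same argument applies for $x<x_-$, which proves the second bound in (i).

For the first bound, let $n$ attain its maximum $\ell^{-2}>1$ at $x_0$. By \eqref{grad}, $n^{-1/2}$ is $1$-Lipschitz, so $n\ge1/(4\ell^2)$ on $[x_0,x_0+\ell]$. Since $E(x_0-)\le0$, we get $E(x_0+s)\le\Lambda-s/(4\ell^2)$ for $0<s\le\ell$. Thus
\[
0\le\phi(x_0)-\phi(x_0+\ell)\le\Lambda\ell-\tfrac18 ,
\]
and $\ell^{-1}\le8\Lambda$.

The explicit tails justify the identity $\int\phi\,d\rho=\int(n\phi+E^2)dx$. Hence $\mathcal V(\rho)=M-\min\mathcal I$. Using $\phi$ as a competitor for $\rho'$ gives (ii).

For (iii), the $\phi_p$ are bounded above and uniformly Lipschitz by (i) and \eqref{grad}. The tail bound shows that a fixed interval carries electron mass at least $M/2$, so the $\phi_p$ are also locally bounded below. Every limit point solves \eqref{poisson} and therefore equals $\phi$. The remaining assertions follow by dominated convergence, since $E_p^2\le2n_p\le C(1+x^2)^{-1}$.
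\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.exist}]
We approximate $F(0)$ by finitely many point masses, called sheets, of equal mass $h\to0$. For compactly supported data we keep the total mass and a common compact support. For \eqref{step} we take $h^{-2}$ sheets at rest at the points $-h,-2h,\dots,-h^{-1}$, with $h^{-1}\in\mathbb N$. Transverse velocities are kept constant. Constants below may depend on $T$ but not on $h$.

\emph{Step 1. Motion of the sheets.} Let $X_i(t)$ be the positions, and let $F_h$, $\rho_h$, $\phi_h$ be the corresponding measures and potential. At a starting time we rank the sheets from right to left. Ties are broken by giving the smaller rank to the larger velocity, and then by the label. With the ranks $r_i=1,2,\dots$ frozen, we solve
\begin{equation}\label{ode}
\ddot X_i=N_{e,h}(X_i)-h\big(r_i-\tfrac12\big).
\end{equation}
The right side is continuous in the positions by Lemma \ref{lem.poisson}(iii), so Peano's theorem applies. Just after the starting time the positions are strictly ordered by rank. Indeed, two sheets with equal position and velocity and with $r_i<r_l$ have relative acceleration $h(r_l-r_i)+o(1)>0$. When two sheets next meet, we rank them again and restart.

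While the positions are distinct, $\ddot X_i$ is the mean of $E_h(X_i-)$ and $E_h(X_i+)$. Let $D(t)$ be the largest displacement of a sheet up to time $t$. The local mass $\Lambda$ is at most $C(1+D)$. Thus Lemma \ref{lem.poisson}(i) and \eqref{grad} give $|\ddot X_i|\le C(1+D)$. By Gronwall's inequality, as long as the construction runs within $[0,T]$,
\begin{equation}\label{bounds}
|X_i(t)-X_i(0)|+|\dot X_i|+|\ddot X_i|+|E_h|\le C,\qquad n_h\le n_*,
\end{equation}
with $n_*$ independent of $h$.

\emph{Step 2. Sheets do not stay together.} For $i\ne l$ put $y=|X_i-X_l|$ and $\mu=h|r_i-r_l|\ge h$. The function $y$ has convex corners at meeting times. So \eqref{ode} gives
\[
y''\ge\mu-n_*y
\]
in the sense of distributions. Suppose that $y(t_1),y(t_2)\le\delta$, where $0<t_2-t_1\le n_*^{-1/2}$. Let $G$ be the Dirichlet Green function of $-d^2/dt^2$ on $[t_1,t_2]$. Then
\[
0\le y(t)\le\delta+\int_{t_1}^{t_2}G(t,s)(n_*y-\mu)(s)\,ds,\qquad n_*\int_{t_1}^{t_2}G(t,s)\,ds\le\frac18 .
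\]
It follows that $y\le\frac87\delta$ on $[t_1,t_2]$. Taking $t$ to be the midpoint, we obtain
\begin{equation}\label{green}
\frac12\int_{t_1}^{t_2}\min\{s-t_1,t_2-s\}\,\mu(s)\,ds\le\frac87\,\delta .
\end{equation}
This is impossible for $\delta=0$. Each pair therefore meets at most once in any time interval of length $n_*^{-1/2}$. The restarts do not accumulate, and the sheet solution is global.

For $\delta,\theta\in(0,1)$, \eqref{green} shows that $\{s\in[t_1,t_2]:\mu\ge\theta\}$ has measure at most $4\sqrt{\delta/\theta}$. We divide $[0,T]$ into intervals of length at most $n_*^{-1/2}$. In each of them we let $t_1,t_2$ be the first and last times at which $y\le\delta$. This gives
\[
\big|\{s\le T:y\le\delta,\ \mu\ge\theta\}\big|\le C\sqrt{\delta/\theta}.
\]
For fixed $i$ and $s$, the sheets $l$ with $h|r_i-r_l|<\theta$ have mass at most $2\theta+h$. By \eqref{bounds}, the sheets that visit $[-L-1,L+1]$ have mass at most $C_L$. Summing over pairs with $\theta=\delta^{1/3}$, we find
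\begin{equation}\label{noatom}
\int_0^T(\rho_h\otimes\rho_h)\big\{|x|<L,\ |x-x'|<\delta\big\}\,ds\le C_L(\delta^{1/3}+h).
\end{equation}

\emph{Step 3. Passage to the limit.} By \eqref{bounds} and the Arzel\`a-Ascoli theorem, a subsequence of $F_h(t)$ converges vaguely, for every $t$, to a vaguely continuous family $F(t)$. On $[0,T]$ the velocities are bounded, and the supports are bounded on the right. The set in \eqref{noatom} is open, so the bound passes to the limit. Letting $\delta\to0$ shows that $\rho(t)$ has no atoms for almost every $t$.

For compactly supported data, Lemma \ref{lem.poisson}(iii) gives the convergence of $\phi_h(t)$ and $N_{e,h}(t)$. For \eqref{step}, the bounds \eqref{bounds} and \eqref{E} give
\[
|N_{e,h}(t,x)+x|\le C\qquad\text{for }-h^{-1}\le x\le0 .
\]
Since $\phi_h$ is uniformly Lipschitz, it is bounded below on this interval, uniformly in $h$. Every limit point of $\phi_h(t)$ thus solves \eqref{poisson} and is bounded on $x<0$. Such a solution is unique, because \eqref{uniq} contradicts boundedness. So $\phi_h(t)$ converges locally uniformly. The same holds for $N_{e,h}(t)$, by the tail bound in Lemma \ref{lem.poisson}(i).

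When $\rho(t)$ has no atoms, $N_h(t)\to N(t)$ locally uniformly as well. Hence, for almost every $t$,
\[
\ddot X_i=N_{e,h}(X_i)-N_h(X_i)-h/2=E(t,X_i)+o(1),
\]
uniformly over the sheets in a bounded interval. By dominated convergence, $F$ solves the Vlasov equation in the sense of distributions. Since the velocities are bounded, \eqref{laws} follows. The bounds in Definition \ref{def.sol}(b) follow from \eqref{bounds}.

\emph{Step 4. Energy inequality.} Let the data be compactly supported. Applying Lemma \ref{lem.poisson}(ii) in both directions shows that $\mathcal V(\rho_h(t))$ is Lipschitz in $t$. It also gives
\[
\mathcal V(\rho_h(t))-\mathcal V(\rho_h(t-s))\le h\sum_i\big[\phi_h(t,X_i(t))-\phi_h(t,X_i(t-s))\big].
\]
When the positions are distinct, the one-sided values $E_h(X_i\pm)$ differ from $\ddot X_i$ by $h/2$. Dividing by $s$ and letting $s\downarrow0$, we get for almost every $t$
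\[
\frac d{dt}\Big[\frac h2\sum_i\dot X_i^2+\mathcal V(\rho_h)\Big]\le\frac{hM}2\max_i|\dot X_i|\le Ch .
\]
We integrate in time and use Lemma \ref{lem.poisson}(iii). In the limit, $\mathcal E(t)\le\mathcal E(0)$ for every $t$.
\end{proof}

\end{document}
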